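# The number of manifolds glued from n octahedra

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *gluing* φ of n oriented octahedra is a pairing of their 8n faces by simplicial maps. Let X(φ) be the quotient, and let M(φ) be X(φ) minus open stars of its non-manifold points. Let 𝒜ₙ be the set of homeomorphism types of connected manifolds M(φ). Let 𝒪ₙ ⊂ 𝒜ₙ consist of those obtained with orientation-reversing maps only.

**Previous results.** Heard, Pervova and Petronio [HPP] settled the orientable case for n = 1. The 298 inequivalent gluings give |𝒪₁| = 191 manifolds, of which 132 are hyperbolic, and these are sorted by boundary type. The closest other results I know, cited from memory, are the following.

- Goerner [G] enumerated by computer, for small n, the manifolds tiled by regular ideal octahedra.
- Frigerio, Martelli and Petronio [FMP], also with Costantino [CFMP], found large special families of hyperbolic manifolds that determine their triangulations.
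- Feng, Ge and Hua [FGH] proved that ideal triangulations with all valences at least 10 are geometric.
- Petri and Raimbault [PR] proved that a random gluing of truncated tetrahedra with simple dual graph is hyperbolic with connected boundary, with probability tending to 1.

None of these determines the growth of |𝒪ₙ| or |𝒜ₙ| up to a constant factor, and I know of no result that does. We solve the counting problem of [HPP] asymptotically in n, with the exact constant and an error term, both with and without orientability. Put

$$G_n^+=\frac{(8n-1)!!\,3^{4n}}{2\cdot 24^n\,n!},\qquad G_n^{\rm all}=\frac{(8n-1)!!\,6^{4n}}{48^n\,n!}.$$

**Theorem A.**

1. The numbers of inequivalent connected gluings, orientable and unrestricted, are $(1+O(1/n))G_n^+$ and $(1+O(1/n))G_n^{\rm all}$.
2. The numbers of distinct manifolds are
$$|\mathcal O_n|=\big(e^{-2/3}+O(1/n)\big)G_n^+\sim\frac{e^{-2/3}}{2\sqrt{\pi n}}\Big(\frac{24n}{e}\Big)^{3n},$$
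$$|\mathcal A_n|=\big(e^{-1/2}+O(1/n)\big)G_n^{\rm all}\sim\frac{e^{-1/2}}{\sqrt{\pi n}}\Big(\frac{48n}{e}\Big)^{3n}.$$
3. All but a fraction O(1/n) of the members of 𝒪ₙ are hyperbolic, have trivial isometry group, and have connected geodesic boundary of genus between 3n + 1 − 3 log₂ n and 3n.

Thus the ratios that equal 191/298 and 132/191 for n = 1 tend to $e^{-2/3}$ and 1. The main step is Theorem B below, an exact homeomorphism classification that covers almost all of these manifolds. The count itself is asymptotic: it does not give the exact value for any particular n.

**Tools and credit.** Besides standard PL topology and hyperbolic geometry, we use three facts.

- *Rigidity* (see [FP]). A homeomorphism between compact orientable hyperbolic 3-manifolds with geodesic boundary is homotopic to a unique isometry.
- *Poincaré–Miranda.* A continuous map F from a box in ℝᵐ to ℝᵐ has a zero if each Fᵢ is ≤ 0 where xᵢ is minimal and ≥ 0 where xᵢ is maximal.
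- *Wick's formula.* The mean of a product of centred jointly Gaussian variables is the sum, over all pairings, of the products of covariances.

Treating edges of high valence as nearly cusps is an idea from [CFMP, PR]. Edge lengths are used as unknowns in [L, FGH]. The Gaussian encoding in Lemma 4 comes from tensor models [ADJ].

## 2. The classification theorem

Write N, S for the poles of an octahedron and a, b, c, d for its equatorial vertices in cyclic order.

Let B be the bipyramid over a hexagon. Cut B along the plane through the poles and a long diagonal of the hexagon, and regard that diagonal as an edge. This splits B into two octahedra glued along two adjacent faces. There are **three** such splittings.

Each splitting is invariant under the central symmetry of B. So the *half-bipyramid* B/±, which has six faces, is expressed in three ways as one octahedron with the face abN glued to baS.

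A *complex* Y is a finite collection of octahedra, bipyramids B and half-bipyramids, called cells, with a simplicial pairing of all faces. Isomorphisms are combinatorial isomorphisms of the cells that respect the pairings. They need not preserve orientation. Define X(Y) and M(Y) as before, and call Y orientable if M(Y) is.

If Y has y non-octahedral cells, splitting them gives $3^y$ gluings of octahedra, called the *refinements* of Y. They all have manifold M(Y).

The *orientation cover* Ỹ has two oppositely oriented copies of each octahedron and bipyramid, and one oriented copy of B for each half-bipyramid. Each pairing lifts to two orientation-reversing pairings. Let ι be the deck involution.

An *edge* of Y is an equivalence class of edges of cells. Its *valence* is the number of cell edges in a lift to Ỹ. A class of k cell edges thus has valence k, unless it is identified with itself in reverse, in which case it has valence 2k. In a gluing of octahedra, an edge of valence 1 is the same thing as a *fold*, that is, a pairing abN → abS.

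Given an integer L, call a connected complex *admissible* if:

- every edge has valence at least 3;
- at most one of the twelve edges of each octahedron has valence ≤ L;
- all edges of the other cells have valence > L.

**Theorem B.** There is an absolute constant L such that the following hold for all admissible Y and Y′.

1. If Y is orientable, then M(Y) is compact hyperbolic with geodesic boundary. It has one boundary component for each vertex of Y, and its isometry group embeds in Aut Y.
2. M(Y) and M(Y′) are homeomorphic if and only if Y and Y′ are isomorphic.

## 3. Hyperbolic structures

Use the form −x₀² + x₁² + x₂² + x₃² and the projective model of ℍ³ in the chart x₀ = 1. Represent a point outside the closed ball by a unit spacelike vector v with v₀ > 0. Let Πᵥ be its polar plane, and put κ(v,w) = −⟨v,w⟩.

If κ(v,w) = 1, the segment vw is tangent to the ball. If κ(v,w) > 1, it crosses the ball and contains the common perpendicular of the two polar planes, which has length arccosh κ(v,w).

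Suppose a convex simplicial polyhedron with such vertices has κ > 1 on all edges. Truncating it by the polar planes gives a compact hyperbolic polyhedron. Its original faces become right-angled hexagons, orthogonal to the truncation faces they meet (see [BB]).

**Lemma 1.** For some ε ∈ (0, 1/2) there are continuous families of convex polyhedra realizing the following prescribed values of κ on their edges:

- octahedra, with κ(a,b) ∈ [1, 7/2] and the other eleven values in [1, 1+ε];
- hexagonal bipyramids, with all eighteen values in [1, 1+ε].

They have these properties.

(a) Non-adjacent vertices have κ > 8/5.

(b) The dihedral angles are continuous, and vanish exactly at the edges with κ = 1.

(c) The angle of the octahedron at ab is greater than 2π/5 if κ(a,b) = 49/32, less than π/2 if κ(a,b) = 31/18, and greater than 2π/3 if κ(a,b) = 7/2.

(d) Centrally symmetric data give a centrally symmetric hexagonal bipyramid.

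*Proof.* For h > 0 take the poles N, S = (sinh h, 0, 0, ±cosh h) and equatorial vertices

$$v_i=(A_i,\ R_i\cos\beta_i,\ R_i\sin\beta_i,\ D_i).$$

Write αᵢ = βᵢ₊₁ − βᵢ ∈ (0,π). The prescribed values are realized when

$$A_i=\frac{\kappa_{iN}+\kappa_{iS}}{2\sinh h},\qquad D_i=\frac{\kappa_{iS}-\kappa_{iN}}{2\cosh h},\qquad R_i=\sqrt{1+A_i^2-D_i^2},$$

$$\cos\alpha_i=\frac{A_iA_{i+1}-D_iD_{i+1}-\kappa_{i,i+1}}{R_iR_{i+1}}.$$

It remains to solve the single equation Σαᵢ = 2π for h.

Suppose all edges at the poles have κ = 1. Then two equatorial vertices v, w at angular distance α satisfy

$$\sin^2\frac\alpha2=\tanh^2h\cdot\frac{\kappa(v,w)+1}{2},\qquad \tanh^2h=\frac{\kappa(N,S)-1}{\kappa(N,S)+1}.\tag{1}$$

In particular ∂αᵢ/∂h > 0 at such data.

For the hexagonal bipyramid with all values 1, take tanh h = 1/2 and αᵢ = π/3. The non-adjacent pairs have κ = 5/3, 5 or 7.

For the octahedron, let t ∈ [0, 1/2], cos α = t/2 and tanh h = sin(α/2). Take the angles α, α, α, 2π − 3α, the last one between a and b. All four lie in (0,π). By (1), all edges other than ab have κ = 1, and

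$$\kappa(a,b)=2(1+t)^2-1,\qquad \kappa(a,c)=\kappa(b,d)=3+2t,\qquad \kappa(N,S)=\frac{6-t}{2+t}\ge\frac{11}5 .$$

So κ(a,b) runs through [1, 7/2].

Let θ be the dihedral angle at ab. For t > 0, apply (1) with a, b as the poles and N, S as v, w. It gives sin²(θ/2) = 4t/(1+t)², that is,

$$t=\tan^2(\theta/4).$$

The three values in (c) correspond to t = 1/8, 1/6 and 1/2. So (c) holds for these octahedra, because

$$\tan^2\frac{\pi}{10}=1-\frac2{\sqrt5}<\frac18,\qquad \tan^2\frac\pi8=3-2\sqrt2>\frac16,\qquad \tan^2\frac\pi6=\frac13<\frac12 .$$

In the chart, each polyhedron constructed so far is a strictly convex bipyramid over a polygon inscribed in a circle. They form a compact set on which ∂(Σαᵢ)/∂h > 0. The implicit function theorem therefore gives the required families for small ε. Property (d) is visible in the formulas.

For (b), note that the sum of the vertex vectors of a face is timelike. So each face has an interior point in ℍ³ and a unit spacelike outward normal. The angle at an edge vw is given by cos θ = −⟨f,f′⟩, where the normals f, f′ of the two adjacent faces form a basis of $\{v,w\}^\perp$.

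If κ(v,w) > 1, this plane is positive definite, so 0 < θ < π. If κ(v,w) = 1, it is degenerate, so ⟨f,f′⟩ = ±1. The value +1 would make f − f′ null, so that ⟨·, f − f′⟩ would have constant sign on ℍ³. But this function has opposite signs at interior points of the two faces. Hence θ = 0, which proves (b).

The strict inequalities in (a) and (c) persist for small ε. ∎

By compactness and (b), there is θ₀ > 0 such that every edge with κ = 1+ε, in either family, has angle at least θ₀. **Fix an integer L ≥ max(4, 2π/θ₀).**

Let Y be admissible. Put Ŷ = Y if Y is orientable, and Ŷ = Ỹ otherwise. Then Ŷ is orientable and admissible.

**Lemma 2.** The manifold M(Ŷ) has a hyperbolic structure with geodesic boundary whose cells are truncations of polyhedra from Lemma 1. Edges of valence at least 5 have κ < 8/5, and the other edges have κ > 8/5. If Y is non-orientable, ι acts isometrically.

*Proof.* Give each edge e of Y an unknown κₑ in the following interval.

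| Valence of e | Interval |
|---|---|
| 3 or 4 | [31/18, 7/2] |
| 5, …, L | [1, 49/32] |
| greater than L | [1, 1+ε] |

Label each octahedron so that its edge of valence ≤ L, if it has one, is ab. Lemma 1 assigns shapes to the cells of Ŷ, continuously in the unknowns. We use the same shape for both lifts of a cell, and (d) for the lift of a half-bipyramid.

Let Θₑ be the total angle around an edge of Ŷ over e. By (b), (c) and the choice of L, we have Θₑ < 2π when κₑ is minimal and Θₑ > 2π when κₑ is maximal, whatever the other unknowns are. Poincaré–Miranda gives a point where all Θₑ equal 2π. By (b), all κₑ exceed 1 there.

Truncate the cells. Paired hexagons have the same three alternate side lengths, so they are isometric. Gluing them gives a compact hyperbolic manifold with geodesic boundary. Every vertex link is a hyperbolic surface, so every vertex is a non-manifold point, and this manifold is M(Ŷ). ∎

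An *orthogeodesic* is a geodesic arc perpendicular to the boundary at both ends. Put ℓ = arccosh(8/5).

**Lemma 3.** The orthogeodesics of M(Ŷ) of length at most ℓ are exactly the edges of valence at least 5.

*Proof.* Let u be a vertex of a cell, and let x lie on a hexagon of that cell whose vertices v₁, v₂, v₃ are different from u. Write x = Σλᵢvᵢ with λᵢ ≥ 0 and ⟨x,x⟩ = −1, and put Λ = Σλᵢ. Since κ ≤ 7/2 on edges,

$$1\le 7\sum_{i<j}\lambda_i\lambda_j-\sum_i\lambda_i^2\le2\Lambda^2 .$$

Hence sinh d(x,Πᵤ) = Σλᵢκ(vᵢ,u) ≥ Λ ≥ 1/√2. As sinh²(ℓ/2) = 3/10, we obtain

$$d(x,\Pi_u)>\ell/2.\tag{2}$$

The universal cover of M(Ŷ) is a convex subset of ℍ³ tiled by truncated cells. Consider an orthogeodesic γ in it of length at most ℓ. It starts at a point z on the truncation face of some cell P at some vertex u, so

$$\gamma(s)=z\cosh s-u\sinh s.$$

If f is the outward normal of a face of P containing u, then ⟨γ(s),f⟩ = ⟨z,f⟩ cosh s ≤ 0. So γ can leave P only through a hexagon not incident to u. By (2), the midpoint of γ lies in P and on no such hexagon.

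Therefore the smallest edge, hexagon or cell containing the midpoint has Πᵤ among its truncation planes. The same argument applies to the plane at the other end of γ. Both planes are thus truncation planes of P. By Lemma 1(a) they belong to adjacent vertices, so γ is an edge. Lemma 2 now gives both inclusions. ∎

## 4. Proof of Theorem B

**Blocks.** Around an edge ab of Ŷ of valence k ∈ {3,4} there are k distinct octahedra, and different such edges use disjoint sets of octahedra. Merge each set into a ball Qₖ. Call these balls and the remaining cells *blocks*. The edges on the boundaries of blocks are exactly those of valence at least 5.

The boundary of Qₖ has vertices a, b, Nᵢ, cᵢ, dᵢ for i ∈ ℤ/k. Its i-th octahedron has poles Nᵢ, Nᵢ₊₁ and equator a, b, cᵢ, dᵢ. In the boundary graph:

- the Nᵢ are pairwise non-adjacent;
- the other vertices span k paths of length three from a to b;
- the neighbours of each Nᵢ span a 6-cycle.

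So every 3-cycle bounds a face. The same is true for the octahedron and for B. A simplicial 2-sphere with more than four vertices and this property has a 4-connected graph. Hence all block graphs are 4-connected.

The four kinds of block have 6, 8, 11 and 14 vertices, so their graphs are distinct. Moreover, the graph of Qₖ determines its subdivision into octahedra. The vertices of degree 4 are the cᵢ and dᵢ. The others span $K_{2,k}$, which singles out {a,b} because k ≥ 3. Each octahedron consists of an adjacent pair cᵢ, dᵢ and its neighbours.

It follows that an isomorphism of block decompositions extends uniquely to an isomorphism of complexes.

**Recovering the blocks from the metric.** Remove from M(Ŷ) thin open tubes around all orthogeodesics of length at most ℓ, and call the result W. Its boundary consists of annuli and a part of ∂M(Ŷ).

Define a graph Γ from the universal cover of W. Its vertices are the components of the preimage of W ∩ ∂M(Ŷ). Its edges are the components of the preimage of the annuli. This graph, with its π₁W-action, depends only on the metric.

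By Lemma 3, W consists of one ball for each block, glued along disjoint discs, one for each pair of faces. Its universal cover is therefore a tree of such balls. Thus Γ is a union of block graphs, indexed by the vertices of a tree and glued along one triangle for each edge of the tree.

Each block graph embeds in Γ as an induced subgraph, and the blocks containing a given vertex of Γ form a subtree. If two vertices lie in no common block, one of the gluing triangles separates them. So any two vertices of a finite 4-connected subgraph lie in a common block. By the Helly property of subtrees, the whole subgraph lies in one block.

Consequently **the blocks are exactly the maximal finite 4-connected subgraphs of Γ**. Their faces are their 3-cycles, and each face lies in exactly two blocks. Taking the quotient by π₁W recovers the block decomposition, and hence Ŷ.

Every isometry f: M(Ŷ) → M(Ŷ′) therefore induces an isomorphism $f_*$: Ŷ → Ŷ′. This assignment respects composition. If f already maps cells to cells, then $f_*$ is its combinatorial action.

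**Part 1.** By Lemma 2, only the claim about isometries remains. If $f_*$ is the identity, some lift of f to the universal cover of W fixes every vertex of one block. Under the developing map, this lift becomes an isometry of ℍ³ fixing the vertex vectors of that block. These vectors span ℝ⁴, so f is the identity.

**Part 2.** Isomorphic complexes clearly give homeomorphic manifolds. Conversely, suppose M(Y) ≅ M(Y′). If these are orientable, rigidity gives an isometry f, and $f_*$ is the required isomorphism.

Suppose they are non-orientable. Then M(Ỹ) is the orientation double cover of M(Y) with its boundary spheres capped. These spheres cover the projective planes around the midpoints of reversed edges and the centres of half-bipyramids.

The homeomorphism lifts to the double covers and extends by coning to a homeomorphism M(Ỹ) → M(Ỹ′) that intertwines ι and ι′. Let f be the isometry homotopic to it. The isometries fι and ι′f are homotopic, hence equal. So $f_*\iota=\iota'f_*$, and $f_*$ descends to an isomorphism Y → Y′. ∎

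## 5. Counting gluings

We treat both cases together. Let q be the number of allowed maps between two faces: q = 3 in the orientable case and q = 6 in the unrestricted case. Write Gₙ for the corresponding number $G_n^+$ or $G_n^{\rm all}$. The letter C denotes constants independent of n.

Choose φ uniformly among the $(8n-1)!!\,q^{4n}$ labelled gluings. Isomorphism classes of connected gluings are the orbits of the relabelling group. For q = 6 this group has order 48ⁿn!. For q = 3 it has order 2·24ⁿn!, since an isomorphism must preserve all the orientations or reverse them all. So for any isomorphism-invariant function F supported on connected gluings,

$$\sum_{[\varphi]}\frac{F(\varphi)}{|\operatorname{Aut}\varphi|}=G_n\,\mathbb E F.\tag{3}$$

Let V(φ) and E(φ) be the numbers of vertex classes and edge classes. Call φ *typical* if:

- V = 1, which implies that φ is connected;
- E ≤ 3 log₂ n;
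- no octahedron has two of its twelve edges of valence ≤ 2L.

**Lemma 4.** A gluing is typical with probability 1 − O(1/n).

*Proof.* Let ξ₀, …, ξ₃ be independent standard Gaussians. For a black and white colouring σ of a three-element set with j black elements, put $T(\sigma)=\xi_j\binom3j^{-1/2}$. If two faces have vertex colourings σ and σ′, then 𝔼[T(σ)T(σ′)] is the fraction of the q allowed maps that match the colours. The same holds for edge colourings.

For one octahedron define

$$I_E=\sum_{\sigma}\prod_{\text{faces }F}T(\sigma|_F),$$

where σ runs over the colourings of its edges. Define $I_V$ in the same way using vertices. A gluing is compatible with exactly $2^E$ edge colourings and $2^V$ vertex colourings. So Wick's formula gives

$$\mathbb E\,2^E=\frac{\mathbb E\,I_E^n}{(8n-1)!!},\qquad \mathbb E\,2^V=\frac{\mathbb E\,I_V^n}{(8n-1)!!}.$$

*Edges.* The faces fall into two chessboard classes, each containing every edge exactly once. Cauchy–Schwarz gives $|I_E|\le(\sum_\sigma T(\sigma)^2)^4=(\sum_j\xi_j^2)^4$. Hence

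$$\mathbb E\,2^E\le\prod_{j=0}^{4n-1}\frac{2j+4}{2j+1}=O(n^{3/2}).$$

By Markov's inequality, E > 3 log₂ n has probability $O(n^{-3/2})$.

*Vertices.* Each of the four pairs of opposite faces partitions the vertices. Hölder's inequality gives

$$|I_V|\le\Big(\sum_\sigma T(\sigma)^4\Big)^2=\Big(\xi_0^4+\xi_3^4+\tfrac13\xi_1^4+\tfrac13\xi_2^4\Big)^2.$$

For k = (k₀, …, k₃), let m(k) = (Σkᵢ)!/∏kᵢ!. Then m(2k) ≥ m(k)². So when Σkᵢ = 2n,

$$\frac{\prod_i(4k_i-1)!!}{(8n-1)!!}=\frac{m(2k)}{m(4k)}\le \frac1{m(k)^2}.$$

Expanding the power, we obtain

$$\mathbb E\,2^V\le\sum_{\sum k_i=2n}\frac{3^{-k_1-k_2}}{m(k)}=2+O(1/n).$$

To see the last equality, put s = 2n − max kᵢ. The terms with s = 0 sum to $2+2\cdot3^{-2n}$. The boundedly many terms with 1 ≤ s ≤ 4 are O(1/n). The other O(n³) terms are each O(n⁻⁵). Since V ≥ 1 always, V ≥ 2 has probability O(1/n).

*Low valences.* Suppose two edges of one octahedron have valence ≤ 2L. The face pairs around their classes form a subgraph of the dual graph with at most 4L edges. All its degrees are at least 2, and one is at least 3, so it has more edges than vertices. For bounded i and j, the expected number of subgraphs with i vertices and j edges is $O(n^{i-j})$. So this event has probability O(1/n). ∎

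**Lemma 5.** Consider connected complexes that refine to n octahedra and have at most 3 log₂ n non-octahedral cells. Up to isomorphism, at most $C^nn^{2n}$ of them have a non-trivial automorphism.

*Proof.* Fix the number of cells of each kind, with m = n − O(log n) octahedra. Factors $n^{O(\log n)}$ will be absorbed into Cⁿ.

By connectedness, an automorphism that fixes a face of a cell pointwise is trivial. So automorphism groups have order at most 48n, and each isomorphism class contains at least m!/(48n) labelled complexes.

A non-trivial automorphism group contains an element w of prime order p. Suppose w preserves exactly f octahedra. There are at most $2^mm^{m-j}$ permutations of m objects with j cycles. So there are at most $C^nn^{(m-f)(1-1/p)}$ possibilities for w as a map of the cells.

On each preserved octahedron w acts non-trivially, so it preserves at most four of its faces. The number r of orbits of w on faces therefore satisfies

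$$r\le 6f+8(m-f)/p+O(\log n).$$

A w-invariant pairing induces an involution on these orbits, for which there are at most $2^rr^{r/2}$ choices. It is then determined by the partner and the gluing map of one face in each orbit. This leaves at most Cⁿ choices, because the product of the orbit sizes is at most $2^{8n}$.

The total exponent of n is at most

$$3f+(m-f)(1+3/p)+O(\log n)\le 3n+O(\log n).$$

Sum over p and f, and divide by m!/(48n). ∎

Since $G_n\ge C^{-n}n^{3n}$, formula (3) and Lemmas 4 and 5 prove **Theorem A(1)**. They also give the following principle.

> (∗) An isomorphism-invariant set of connected gluings of probability O(1/n) contains O(Gₙ/n) isomorphism classes.

Next we count edges of valence 1 and 2. A *pattern* is a partial gluing of one of the three kinds below. We assign each pattern a weight u.

| Pattern | Number of possible patterns | Face pairs | Weight u |
|---|---|---|---|
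| A fold | 12n | 1 | 1 |
| One octahedron forming B/± | 0 if q = 3, and 12n if q = 6 | 1 | 2/3 |
| Two octahedra forming B | $144\binom n2\cdot\frac{2q}3$ | 2 | 2/3 |

In the last row we choose an edge in each of the two octahedra. There are four ways to identify the two pairs of adjacent faces, and two of them reverse orientation.

Let D be the event that the patterns present in φ occupy pairwise disjoint sets of octahedra. Put $Z=\mathbf 1_D\prod(1-u)$, where the product is over the patterns present.

**Lemma 6.** We have $\mathbb EZ=e^{-\lambda}+O(1/n)$, where λ = 2/3 if q = 3 and λ = 1/2 if q = 6.

*Proof.* A specified partial gluing with d face pairs occurs with probability

$$\prod_{i=0}^{d-1}\frac1{q(8n-1-2i)}.$$

So the expected total weight of the patterns present is λ + O(1/n), where

$$\lambda=\tfrac12+\tfrac23\cdot\tfrac14=\tfrac23\quad(q=3),\qquad \lambda=\tfrac14+\tfrac23\big(\tfrac14+\tfrac18\big)=\tfrac12\quad(q=6).$$

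Let J run over sets of patterns on pairwise disjoint sets of octahedra, and let $u_J$ be the product of their weights. Write ℙ(J) for the probability that all are present. Expanding the product defining Z gives

$$\mathbb EZ=\sum_J(-1)^{|J|}u_J\,\mathbb P(J)\,\mathbb P(D\mid J).$$

Put $S_j=\sum_{|J|=j}u_J\mathbb P(J)$. Every J leaves at least 6n faces unpaired, so $S_j\le C^j/j!$. Choosing the patterns one at a time gives

$$S_j=\frac{\lambda^j}{j!}\big(1+O(j^2/n)\big)\qquad(j\le\sqrt n).$$

Given J with |J| = j, the event D can fail in two ways.

- A further pattern meets an octahedron used by J. There are O(j) candidates needing one new face pair and O(jn) needing two. This has probability O(j/n).
- Two patterns away from J overlap. Their union has more face pairs than octahedra, so this has probability O(1/n).

Thus ℙ(D | J) = 1 − O((j+1)/n). The terms with j > √n are negligible, and $\sum_j (j+1)^2C^j/j!$ converges. Summing over j proves the lemma. ∎

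## 6. Folds produce few manifolds

A positive proportion of all gluings contain a fold. However, they account for very few manifolds.

**Lemma 7.** Connected gluings of n octahedra that contain a fold give O(Gₙ/n) homeomorphism types.

*Proof.* **Flattening.** Suppose abN is folded onto abS. Denote the other faces of that octahedron by N₁ = Nbc, N₂ = Ncd, N₃ = Nda and their mirror images S₁, S₂, S₃.

The probability that some octahedron has two pairs of its own faces glued together is O(1/n). By (∗), we may assume that these six faces are glued to other octahedra.

Delete the folded octahedron, and glue the partner of Nᵢ to the partner of Sᵢ through the reflection Nᵢ → Sᵢ. This gives a gluing ψ of n − 1 octahedra. If q = 3, the new maps reverse orientation, since each is a composite of three maps that do.

For a fixed position of the fold, every ψ arises from the same number of gluings φ. Indeed, to recover φ one chooses three face pairs of ψ in order, a side of each, and an allowed map from Nᵢ to that side. The expected number of folds is bounded. So by Lemma 4, the probability that some fold yields a non-typical ψ is O(1/n). By (∗), we may assume that ψ is typical.

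There are O(Gₙ₋₁) = O(Gₙ/n³) classes of typical ψ. It therefore suffices to show that each gives at most C·E(ψ)⁴ = O(log⁴ n) manifolds M(φ).

**Diagrams.** Consider any gluing of balls whose boundaries are divided into triangles. Glue the balls only along small central triangles of their faces, obtaining a 3-manifold H. The remaining arcs of the dual graphs on the boundary spheres form a system 𝒞 of disjoint curves in ∂H, one for each edge class.

The *diagram* (H,𝒞) determines the quotient space X. To recover X, attach a 2-handle along each two-sided curve. Along each one-sided curve attach the quotient of a 2-handle by its central symmetry. Then cone off each boundary component.

The folded octahedron is a ball with six triangular faces. Form the diagram of φ using this ball as a single piece. On its boundary, N₁ ∪ S₁ and N₃ ∪ S₃ are discs with disjoint interiors, bounded by the loops cN ∪ cS and dN ∪ dS. Push each loop slightly into its disc. We get two disjoint circles, each meeting 𝒞 twice.

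Cut the ball along disjoint discs spanning these circles. In each of the four resulting copies of a disc, join the two loose ends of 𝒞 by a diameter.

The ball has now become three balls. The i-th carries the central triangles of Nᵢ and Sᵢ, with three disjoint arcs joining their mirror-image sides. It is therefore a product of a triangle and an interval, realizing the reflection Nᵢ → Sᵢ. Hence the cut diagram is the diagram of ψ.

Conversely, the diagram of φ is recovered from that of ψ by choosing four disjoint parametrized discs in the boundary, each meeting the curves in a diameter, and identifying them in pairs. Such discs can be shrunk and slid along the curves. Up to isotopy preserving the curves, the choice is specified by:

- the curve carrying each disc;
- the cyclic order of the discs on each curve;
- a direction and a side for each diameter.

This leaves at most C·E(ψ)⁴ possibilities, as required. ∎

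## 7. Proof of Theorem A(2) and A(3)

Let φ be typical and without folds. Its edges of valence 2 correspond to patterns on disjoint sets of octahedra. Merge each pattern into a cell B or B/±, obtaining a complex Y.

This complex is admissible. Each edge of a merged cell comes from at most two edges of octahedra, and these have valence greater than 2L. Its valence in Y therefore exceeds L. Edges that meet no merged cell keep their valence, which is at least 3.

Let 𝒯 be the set of isomorphism classes of admissible complexes that have a typical refinement with n octahedra. When q = 3 we take only orientable complexes. By Lemma 4, (∗) and Lemma 7, all but O(Gₙ/n) of the manifolds being counted come from 𝒯. By Theorem B, distinct members of 𝒯 give distinct manifolds. So the number of manifolds is

$$|\mathcal T|+O(G_n/n).\tag{4}$$

In any refinement of an admissible Y, the edges of valence 2 are exactly the y added diagonals. Hence the refinement determines Y. Moreover, Aut Y acts on the $3^y$ refinements, its orbits are their isomorphism classes, and its stabilizers are their automorphism groups. Therefore

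$$\frac1{|\operatorname{Aut}Y|}=\sum_{[\varphi]\text{ refining }Y}\frac{3^{-y}}{|\operatorname{Aut}\varphi|}.$$

Put $F(\varphi)=3^{-y}$ if φ refines a member of 𝒯, and F(φ) = 0 otherwise. Both F and Z take values in [0,1]. They agree on typical gluings: both vanish if there is a fold, and both equal $3^{-y}$ if there is none. By (3) and Lemmas 4 and 6,

$$\sum_{Y\in\mathcal T}\frac1{|\operatorname{Aut}Y|}=G_n\,\mathbb EF=\big(e^{-\lambda}+O(1/n)\big)G_n.\tag{5}$$

Each member of 𝒯 has y ≤ 3 log₂ n, because y ≤ E for a typical refinement. By Lemma 5, at most $C^nn^{2n}$ members have a non-trivial automorphism. So the left side of (5) is |𝒯| + O(Gₙ/n). Together with (4) and Stirling's formula, this proves part 2.

For part 3, take q = 3. All but a fraction O(1/n) of the members of 𝒪ₙ are of the form M(Y) with Y ∈ 𝒯 and Aut Y trivial. By Theorem B, such a manifold is hyperbolic and has trivial isometry group. Its geodesic boundary is connected, because a typical refinement has V = 1.

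The spine dual to that refinement has n vertices, 4n edges and E two-cells. So χ(M) = E − 3n, and the boundary has genus 1 − χ(M) = 3n + 1 − E. Since 1 ≤ E ≤ 3 log₂ n, part 3 follows. ∎

## References

[ADJ] J. Ambjørn, B. Durhuus, T. Jónsson, *Three-dimensional simplicial quantum gravity and generalized matrix models*, Modern Phys. Lett. A 6 (1991).

[BB] X. Bao, F. Bonahon, *Hyperideal polyhedra in hyperbolic 3-space*, Bull. Soc. Math. France 130 (2002).

[CFMP] F. Costantino, R. Frigerio, B. Martelli, C. Petronio, *Triangulations of 3-manifolds, hyperbolic relative handlebodies, and Dehn filling*, Comment. Math. Helv. 82 (2007).

[FGH] K. Feng, H. Ge, B. Hua, *Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds*, Geom. Topol. 26 (2022).

[FMP] R. Frigerio, B. Martelli, C. Petronio, *Complexity and Heegaard genus of an infinite class of compact 3-manifolds*, Pacific J. Math. 210 (2003).

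[FP] R. Frigerio, C. Petronio, *Construction and recognition of hyperbolic 3-manifolds with geodesic boundary*, Trans. Amer. Math. Soc. 356 (2004).

[G] M. Goerner, *A census of hyperbolic Platonic manifolds and augmented knotted trivalent graphs*, New York J. Math. 23 (2017).

[HPP] D. Heard, E. Pervova, C. Petronio, *The 191 orientable octahedral manifolds*, Experiment. Math. 17 (2008).

[L] F. Luo, *A combinatorial curvature flow for compact 3-manifolds with boundary*, Electron. Res. Announc. Amer. Math. Soc. 11 (2005).

[PR] B. Petri, J. Raimbault, *A model for random three-manifolds*, Comment. Math. Helv. 97 (2022).
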